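\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddr}{\frac{\dd}{\dd\rho}}
\newcommand{\I}{\mathscr I}

\title{Asymmetric Einstein-Yang-Mills wormholes with a phantom field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wormholes, Einstein-Yang-Mills equations, phantom field, topological shooting}

\begin{document}

\begin{abstract}
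We construct static spherically symmetric wormholes without reflection symmetry in $\mathrm{SU}(2)$ Einstein-Yang-Mills theory with a phantom scalar field. The central radius, an asymmetry parameter and the number of zeros of the Yang-Mills potential can all be prescribed arbitrarily. Sobak's symmetric wormholes correspond to the value zero of the asymmetry parameter. We also decide Sobak's conjecture that, for central radius $r_0<1$, the numbers of zeros on the two sides can be prescribed separately. It is true for $r_0\le 3/4$ and false for $r_0$ close to $1$. For every $r_0<1$, it is true once both numbers are sufficiently large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wormholes}
A wormhole joins two asymptotically flat regions without a horizon in between. The two regions need not look alike. Already the classical solutions of Ellis \cite{ellis} and Bronnikov \cite{bronnikov} form a family with two parameters, in which only a one-parameter subfamily is reflection symmetric. We use the definition from \cite{sobak}.

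\begin{definition}\label{def-wh}
A \emph{wormhole} is a metric on $\R^2\times\mathbb S^2$ of the form
\[
g=-e^{2\tau(\rho)}\,\dd t^2+r(\rho)^2\,(\dd\rho^2+g_{\mathbb S^2}),
\]
with $\tau$ and $r>0$ smooth on $\R$, such that, as $\rho\to\pm\infty$, we have $r\to\infty$, while $\tau$ and the mass $\mu=\frac r2(1-\dot r^2/r^2)$ have finite limits. It is \emph{symmetric} if $\tau$ and $r$ are even after a translation of $\rho$, and \emph{asymmetric} otherwise. A critical point of $r$ is a \emph{non-degenerate throat} if $\ddot r>0$ and a \emph{non-degenerate belly} if $\ddot r<0$.
\end{definition}

\subsection{The field equations}
We couple gravity to a massless phantom scalar field and to a purely magnetic, spherically symmetric $\mathrm{SU}(2)$ connection with potential $w(\rho)$. The scalar field is determined by $\dot\phi=\pi_0/(re^\tau)$ with a real constant $\pi_0$. The other equations are \cite[\S1]{sobak}
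\begin{equation}\label{eq-eym}
\begin{aligned}
\ddot w+\Big(\dot\tau-\frac{\dot r}{r}\Big)\dot w+w(1-w^2)&=0,\\
\ddot\tau+\dot\tau^2+\frac{\dot r\dot\tau}{r}-\frac{2\dot w^2+(1-w^2)^2}{r^2}&=0,\\
\frac{\ddot r}{r}+\frac{\dot r\dot\tau}{r}-1+\frac{(1-w^2)^2}{r^2}&=0,\\
1+\frac{2\dot w^2-(1-w^2)^2}{r^2}-\frac{\dot r}{r}\Big(\frac{\dot r}{r}+2\dot\tau\Big)&=\frac{\pi_0^2}{(re^\tau)^2}.
\end{aligned}
\end{equation}
We will see in \S\ref{subsec-ivp} that for a wormhole solution, $re^\tau$ has exactly one critical point. We call it the \emph{centre} and always place it at $\rho=0$. We then set
\[
r_0=r(0),\qquad \nu=\dot r(0)/r(0)=-\dot\tau(0).
\]
A reflection symmetry has to fix the centre, so every wormhole with $\nu\ne0$ is asymmetric. The Ellis-Bronnikov family is given by
\begin{equation}\label{eq-eb}
w\equiv1,\qquad \tau=-\nu\arctan(\sinh\rho),\qquad r=r_0e^{-\tau}\cosh\rho .
\end{equation}

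\subsection{Past and present}
For $\pi_0=0$, the system \eqref{eq-eym} has particle-like and black hole solutions. They were found numerically in \cite{bm,bizon}, and their existence was proved in \cite{sw,swy,bfm}. For $\pi_0\neq0$, the abelian wormholes, which have $w\equiv0$, are known explicitly \cite{ggs}. Symmetric wormholes with non-constant $w$ were computed by Hauser, Ibadov, Kleihaus and Kunz \cite{hikk}. Asymmetric wormholes carrying a Skyrme field were computed in \cite{cikk}.

The closest work to ours is that of Sobak \cite{sobak}. His main theorem gives, for each $r_0>0$ and $n\ge0$, a symmetric wormhole solution for which $w$ has $n$ zeros. To our knowledge, no asymmetric solution with non-constant $w$ has been proved to exist. Our first result extends his existence theorem to the whole parameter range of \eqref{eq-eb}.

\begin{theoremintro}\label{thm-A}
For every $r_0>0$, every $\nu\in\R$ and every integer $n\ge0$, there is a wormhole solution of \eqref{eq-eym} with parameters $(r_0,\nu)$ such that $w$ has exactly $n$ zeros and $|w|\to1$ as $\rho\to\pm\infty$. Furthermore:
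\begin{itemize}
\item For $\nu\ne0$ the solution is asymmetric, and for $\nu=0$ it can be chosen symmetric.
\item For each $n$ and each compact rectangle $P\subset(0,\infty)\times\R$, there is a connected set of such solutions whose parameters $(r_0,\nu)$ cover $P$.
\end{itemize}
\end{theoremintro}

Connectedness refers to the initial data at the centre.

Asymmetry can also occur when $\nu=0$. We say that a wormhole solution has \emph{type} $(r_0;n,m)$ if
\[
r(0)=r_0,\qquad \dot r(0)=\dot\tau(0)=0,
\]
and $w$ has $n$ zeros for $\rho>0$ and $m$ zeros for $\rho\le0$. These are the initial conditions used throughout \cite{sobak}. On the basis of numerical solutions, tabulated for $r_0=3/4$, Sobak conjectured that every type with $0<r_0<1$ and $0\le n<m$ occurs \cite[\S6]{sobak}. Our second result decides this.

\begin{theoremintro}\label{thm-B}\leavevmode
\begin{enumerate}
\item[(i)] For every $0<r_0<1$ there is an integer $n_0(r_0)\geq 0$ with the following property. Whenever $n_0(r_0)\le n<m$, there is an asymmetric wormhole of type $(r_0;n,m)$ with a non-degenerate throat at $\rho=0$. If $m\ge n+2$, there is a second one, with a non-degenerate belly at $\rho=0$. In both cases $|w|\to1$ as $\rho\to\pm\infty$.
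\item[(ii)] For $r_0\le3/4$ one can take $n_0(r_0)=0$.
\item[(iii)] For every $n\ge0$ there are $r_n<1$ and $m_n$ such that no wormhole of type $(r_0;n,m)$ exists with $r_n<r_0<1$ and $m\ge m_n$.
\end{enumerate}
\end{theoremintro}

\begin{remark*}
By (iii), the conjecture fails for all $r_0$ close to $1$, and any valid choice of $n_0(r_0)$ tends to infinity as $r_0\to1$. We do not claim that the constant $3/4$ is optimal. We also do not address uniqueness or the total number of throats.
\end{remark*}

\subsection{First-order initial value problem}\label{subsec-ivp}
As in \cite{bfm,sobak}, let $N=\dot r/r$, $U=\dot w/r$ and $\kappa=\dot\tau+N$. We abbreviate
\[
T=\frac{1-w^2}{r},\qquad \sigma=\kappa-N=\dot\tau,\qquad c=\kappa-2N .
\]
The first three equations in \eqref{eq-eym} become
\begin{equation}\label{eq-sys}
\begin{gathered}
\dot r=rN,\qquad \dot N=1-T^2-\kappa N,\qquad \dot\kappa=1+2U^2-\kappa^2,\\
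\dot w=rU,\qquad \dot U=-\sigma U-wT .
\end{gathered}
\end{equation}
In particular $\dot T=-2wU-NT$ and
\begin{equation}\label{eq-w}
\ddot w+c\dot w+w(1-w^2)=0 .
\end{equation}
On a wormhole $re^\tau\to\infty$ at both ends, so its logarithmic derivative $\kappa$ has a zero. Since $\dot\kappa\ge1$ at every zero, there is only one. We therefore impose
\[
(r,N,w,U,\kappa)(0)=(r_0,\nu,w_0,U_0,0),\qquad\tau(0)=0,
\]
with data in
\[
\I=\{x=(r_0,\nu,w_0,U_0)\in\R^4\mid r_0>0,\ |w_0|\le1\}.
\]
The \emph{orbit} of $x$ is the maximal solution for $\rho\ge0$. The system is invariant under $(w,U)\mapsto-(w,U)$ and under $(\rho,N,U,\kappa)\mapsto-(\rho,N,U,\kappa)$. These symmetries act on the data by
\[
Sx=(r_0,\nu,-w_0,-U_0),\qquad Jx=(r_0,-\nu,w_0,-U_0).
\]
Thus the orbit of $Jx$ describes the solution with data $x$ for $\rho\le0$.

We will use the auxiliary functions
\begin{gather*}
A=\exp\int_0^\rho\kappa=\frac{re^\tau}{r_0},\qquad F=2\dot w^2-(1-w^2)^2,\\
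E=1+2U^2-T^2,\qquad Z=E-2\kappa N+N^2 .
\end{gather*}
Differentiation gives
\begin{gather}
\dot F=-4c\dot w^2,\qquad \dot E=-4\sigma U^2+2NT^2,\qquad \dot Z=-2\kappa Z,\label{eq-energies}\\
\ddr(AN)=A(1-T^2),\qquad \ddr(A\sigma)=A(2U^2+T^2),\label{eq-AN}
\end{gather}
and the definition of $Z$ yields
\begin{equation}\label{eq-N2}
1-T^2=2\kappa N-N^2+Z-2U^2,\qquad \dot N=\sigma N-2U^2+Z .
\end{equation}
Hence $Z=Z_0/A^2$ with $Z_0=Z(0)$, and the last equation in \eqref{eq-eym} reduces to $\pi_0^2=r_0^2Z_0$. We allow $Z_0$ to have either sign. It will be positive for all the solutions that we construct.

\subsection{Proof summary and organization}
Without a reflection symmetry, both ends have to be controlled at once. We do this by shooting with the two parameters $(w_0,U_0)$. The ingredients are as follows.
\begin{itemize}
\item \emph{Classification and neighbourhood theorems} (\S\ref{sec-class}, \S\ref{sec-nbhd}). These extend results of \cite{sobak} from $\nu=0$ to all $\nu$. The scheme goes back to \cite{bfm}, and many of the arguments are adapted from these two papers. We then encode the number of zeros in a continuous function of the data.
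\item \emph{Energy theorem} (\S\ref{sec-energy}). This treats large $|U_0|$ and non-positive $Z_0$. A rescaling replaces the estimates used in \cite[\S4]{sobak} for $\nu=0$.
\item \emph{Threshold theorem} (\S\ref{sec-threshold}). This is the main analytic step for Theorem \ref{thm-B}. It shows that the two directions behave differently along the line $w_0=\sqrt{1-r_0}$. Comparing them on this line was suggested in \cite[\S6]{sobak}. We do not need the continuity and monotonicity of solution curves conjectured there.
\end{itemize}
Theorems \ref{thm-A} and \ref{thm-B} then follow from a winding number argument in \S\ref{sec-A} and \S\ref{sec-B}. The use of planar topology in two-parameter shooting is classical, see for instance \cite{ms}.

\section{Classification of solutions}\label{sec-class}

Consider the disjoint open regions of phase space
\[
\Omega_{\rm e}=\{|w|>1,\ w\dot w>0\},\qquad \Omega_{\rm c}=\{N<0,\ N^2>Z,\ |w|<1\}.
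\]

\begin{theorem}[Classification theorem]\label{thm-class}
The orbit of any $x\in\I$ is of exactly one of the following kinds.
\begin{enumerate}
\item[(i)] Escaping: it enters $\Omega_{\rm e}$ and stays there.
\item[(ii)] Crashing: it enters $\Omega_{\rm c}$ and stays there.
\item[(iii)] Oscillatory: it exists for all $\rho\ge0$, and either $(r,w,c)\to(1,0,1)$, or $w\equiv0$ and $(r,c)\to(\infty,-1)$.
\item[(iv)] Regular: it exists for all $\rho\ge0$, the functions $\tau$ and $\mu$ have finite limits, and
\[
r\to\infty,\qquad N\to1,\qquad\kappa\to1,\qquad(w,\dot w)\to(\pm1,0).
\]
\end{enumerate}
In cases {\upshape(ii)--(iv)} we have $|w|\le1$ throughout.
\end{theorem}

We call escaping and regular orbits \emph{good}, and the others \emph{bad}. The same words are used for their data. The proof needs two lemmas.

\begin{lemma}\label{lem-ineq}
Every solution of \eqref{eq-sys} with $\kappa(0)=0$ satisfies, for $\rho\ge0$,
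\[
\kappa\ge\tanh\rho,\quad A\ge\cosh\rho,\quad \frac1A\int_0^\rho A\le\tanh\rho,\quad N\le1+|\nu|,\quad\sigma\ge-|\nu|,
\]
as well as
\begin{equation}\label{eq-kN}
\ddr(\kappa+N)\le1+|Z_0|\sech^2\rho-\tfrac14(\kappa+N)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $\dot\kappa\ge1-\kappa^2$. Hence $A/\cosh\rho$ is non-decreasing, which gives the next two. The bounds on $N$ and $\sigma$ follow by integrating \eqref{eq-AN}. Finally, \eqref{eq-N2} gives $\dot\kappa+\dot N=1+Z-\frac14(\kappa+N)^2-\frac34\sigma^2$.
\end{proof}

\begin{lemma}\label{lem-inv}
An orbit that enters $\Omega_{\rm e}$ or $\Omega_{\rm c}$ stays there. An orbit that does not enter $\Omega_{\rm e}$ satisfies $|w|\le1$. An orbit that enters neither region satisfies $N\ge-\sqrt{|Z_0|}\sech\rho$.
\end{lemma}

\begin{proof}
At a zero of $\dot w$ with $|w|>1$ we have $w\ddot w>0$, so $\Omega_{\rm e}$ is invariant. If $|w|>1$ somewhere, then the orbit has entered $\Omega_{\rm e}$ by the mean value theorem.

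Where $N<0$ and $N^2>Z$, we have $T^2>1$ by \eqref{eq-N2}. There $AN$ decreases while $A^2Z$ is constant, so both inequalities persist. The inequality $T^2>1$ also excludes $|w|=1$. This proves that $\Omega_{\rm c}$ is invariant. It also shows that a point with $|w|\le1$ and $N<-\sqrt{|Z|}$ lies in $\Omega_{\rm c}$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
In $\Omega_{\rm e}$ the function $|w|>1$ increases, and in $\Omega_{\rm c}$ the function $r<1-w^2$ decreases. So the four cases exclude each other.

Suppose that the orbit enters neither region. Then $|w|\le1$, $N$ is bounded, and $\log r+\sqrt{|Z_0|}\int_0^\rho\sech$ is non-decreasing. Hence $r$ is bounded away from zero and $T$ is bounded. By \eqref{eq-kN}, $\kappa$ is bounded, and by \eqref{eq-N2} so is $U$. The orbit therefore exists for all $\rho\geq 0$, and $r$ has a limit $r_\infty\in(0,\infty]$.

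Assume first that $r_\infty<\infty$. The $\omega$-limit set is then compact and invariant, and on it $r=r_\infty$, $Z=0$ and $\kappa\ge1$. Along a solution in this set we have $N\equiv0$. Then \eqref{eq-N2} gives $U\equiv0$ and $T\equiv1$, and the equation for $U$ gives $w\equiv0$. Thus $r_\infty=1$. Moreover $\kappa\equiv1$, because any other solution $\kappa\ge1$ of $\dot\kappa=1-\kappa^2$ is unbounded backwards. So the orbit is oscillatory.

Assume now that $r_\infty=\infty$, so that $T\to0$. We claim that $U\to0$. Otherwise, since $\dot U$ is bounded, $|U|$ would be bounded below by a positive constant on arbitrarily late intervals of a fixed length. This contradicts $\dot w=rU$ and $|w|\le1$. The equations for $\kappa$ and $N$ now give $\kappa\to1$ and then $N\to1$. Hence $c\to-1$, and $\dot F\ge2\dot w^2$ for large $\rho$.

If $F$ were positive at such a point, then $|\dot w|$ would stay bounded away from zero, which is impossible. So $F$ increases to a finite limit, $\dot w$ and $\ddot w$ are bounded, and $\dot w^2$ is integrable. It follows that $\dot w\to0$. Consequently $w$ has a limit, which lies in $\{0,\pm1\}$ by \eqref{eq-w}. If the limit is $0$, then $F\ge-1$ increases to $-1$. This forces $w\equiv0$, and the orbit is oscillatory.

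In the remaining case we use
\[
\dot\tau=\frac{\dot N+2U^2-Z}{N},\qquad 2\dot\mu=\frac Nr\left(2\dot w^2+(1-w^2)^2-r_0^2Z_0e^{-2\tau}\right).
\]
Since $\log N$ converges and $U^2$ and $Z$ are integrable, $\tau$ converges. Since $r$ grows exponentially, $\mu$ converges too. So the orbit is regular.
\end{proof}

\section{Neighbourhood theorem}\label{sec-nbhd}

If $(w_0,U_0)\ne0$, then $(w,\dot w)$ never vanishes, and we can write $(w,-\dot w)=R(\cos\theta,\sin\theta)$ with $R>0$ and $\theta$ continuous. By \eqref{eq-w},
\begin{equation}\label{eq-theta}
\dot\theta=1-w^2\cos^2\theta-c\sin\theta\cos\theta\ \ge\ 1-w^2-\tfrac12|c| .
\end{equation}
At zeros of $w$ we have $\dot\theta=1$, so $\theta$ crosses the levels $\frac\pi2+\pi\mathbb Z$ only upwards.

Let $\tilde\I\subset\R^5$ be the set of pairs $(x,\theta_0)$, where $x\in\I$ has $(w_0,U_0)\neq0$ and $\theta_0$ is a choice of $\theta(0)$. We lift $S$ and $J$ to isometries of $\tilde\I$ by $\theta_0\mapsto\theta_0+\pi$ and $\theta_0\mapsto-\theta_0$ respectively. On a good orbit, $\theta$ eventually stays in $(k\pi-\frac\pi2,k\pi+\frac\pi2)$ for some $k\in\mathbb Z$. We define the \emph{index} on $\tilde\I$ by
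\[
\iota=\begin{cases}k&\text{for regular orbits},\\ k-\frac12&\text{for escaping orbits},\\ \infty&\text{for bad orbits}.\end{cases}
\]
On a good orbit, the number of zeros of $w$ for $\rho>0$ differs from $\iota-\theta_0/\pi$ by at most one.

\begin{theorem}[Neighbourhood theorem]\label{thm-nbhd}\leavevmode
\begin{enumerate}
\item[(i)] Near an escaping point of $\tilde\I$, the index is constant.
\item[(ii)] Near a regular point of $\tilde\I$ of index $k$, we have $|\iota-k|\le\frac12$.
\item[(iii)] If $x\in\I$ is bad and $L>0$, then $\iota>\theta_0/\pi+L$ for all lifts of data sufficiently close to $x$. This includes the case where $x$ has $w_0=U_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i), and part (iii) for crashing $x$, hold because $\Omega_{\rm e}$ and $\Omega_{\rm c}$ are open and invariant. If $x$ is oscillatory, then $1-w^2-\frac12|c|\to\frac12$. Given any length, all sufficiently close orbits therefore have $\dot\theta\ge\frac14$ on an interval of that length, by \eqref{eq-theta}. Since $\theta$ can never drop by more than $\pi$, part (iii) follows.

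For (ii) we adapt the energy argument of \cite[\S3]{sobak}, whose idea comes from \cite{sw}. Using $S$, assume that $w\to1$ on the given orbit. Choose $\bar\rho$ large. Then all sufficiently close orbits satisfy, at $\bar\rho$,
\begin{gather*}
r>100,\qquad N>0.9,\qquad \kappa+N<2.01,\\
|Z_0|\sech^2\bar\rho<0.01,\qquad F>-\tfrac1{16},\qquad w>\tfrac12,\qquad|\theta-k\pi|<\tfrac\pi2 .
\end{gather*}
The first three inequalities persist as long as $|w|\le1$. For the third this follows from \eqref{eq-kN}. For the first two, note that $r$ increases while $N>0$, and that at $N=0.9$ we would have $\dot N>1-10^{-4}-1.11\cdot0.9>0$. Thus $c<-\frac12$ and $\dot F\ge2\dot w^2$ as long as $|w|\le1$.

Such an orbit does not crash, because $N$ stays positive. It is not oscillatory, because $w\to0$ and $F>-\frac1{16}$ would keep $|\dot w|$ away from zero. So it is good. If $w$ has no zero after $\bar\rho$, then $\iota\in\{k-\frac12,k\}$.

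Otherwise $w$ runs through $[0,\frac12]$ on the way to its next zero. There $2\dot w^2=F+(1-w^2)^2\ge\frac12$, so $F$ gains at least $2\int|\dot w|\,|\dd w|\ge\frac12$. From that zero on, $2\dot w^2\ge F>\frac7{16}$ while $|w|\le1$. Hence $w$ decreases through $-1$, and $\iota=k+\frac12$.
\end{proof}

The index jumps at regular data, but it can be replaced by a continuous function that carries the same information.

\begin{corollary}\label{cor-a}
There is a continuous function $a:\tilde\I\to(-\infty,\infty]$ with $a\circ S=a+1$, such that $a=\iota$ at regular and at bad points, and $k-1<a<k$ where $\iota=k-\frac12$.
\end{corollary}

\begin{proof}
For $j\in\mathbb Z$ let $d_j$ be the distance to the set $\{\iota=j\}$. This set is non-empty, since it contains data with $w\equiv\pm1$. On $\{\iota=k-\frac12\}$ all the $d_j$ are positive by Theorem \ref{thm-nbhd}(i), and we put
\[
a=k-\frac{d_k}{d_k+d_{k-1}} .
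\]
Elsewhere we put $a=\iota$. At a regular point of index $k$ we have $d_k=0$ and $d_{k\pm1}>0$, so $a$ is continuous there by Theorem \ref{thm-nbhd}(ii). Continuity at the other points follows from parts (i) and (iii).
\end{proof}

We set $b=a\circ J$. Both $x$ and $Jx$ are regular exactly when $a$ and $b$ are integers. In this case $\theta$ runs from $-b\pi$ to $a\pi$, so $w$ has $a+b$ zeros on $\R$. If moreover $|\theta_0|<\frac\pi2$, then $a$ of them are positive and $b$ are negative.

We say that an orbit \emph{escapes monotonically} if it escapes and $\dot w$ has no zero for $\rho\geq 0$.

\begin{lemma}\label{lem-a}
Let $k\in\mathbb Z$.
\begin{enumerate}
\item[(i)] If $(k-1)\pi<\theta_0<k\pi$ and the orbit escapes monotonically, then $a<k$.
\item[(ii)] If $\theta_0=k\pi$, then $a=k$ for $|w_0|=1$ and $a>k$ for $|w_0|<1$.
\item[(iii)] Let $\nu=0$. Then $b=a$ if $\theta_0=0$, and $b=a+1$ if $\theta_0=-\frac\pi2$.
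\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\theta$ stays in $((k-1)\pi,k\pi)$ and eventually $w\dot w>0$, so $\iota=k-\frac12$. In (ii), $U_0=0$. If $|w_0|=1$, then $w$ is constant and the orbit is regular. Otherwise \eqref{eq-w} shows that $|w|$ decreases as long as $w\neq0$, so a good orbit has a zero of $w$ and $\iota\ge k+\frac12$. In (iii), $J$ fixes the point in the first case and agrees with $S$ in the second.
\end{proof}

\section{Energy theorem}\label{sec-energy}

We next describe the orbits at the two extremes of the set of data.

\begin{theorem}[Energy theorem]\label{thm-energy}\leavevmode
\begin{enumerate}
\item[(i)] If $Z_0\le0$ and $\nu\le0$, then the orbit is bad.
\item[(ii)] For every compact $P\subset(0,\infty)\times\R$ there is an $M>0$ such that all orbits with $(r_0,\nu)\in P$ and $|U_0|\ge M$ escape monotonically.
\end{enumerate}
\end{theorem}

\begin{proof}
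In (i), $Ne^{-\tau}$ is non-increasing by \eqref{eq-N2}. So $N\le0$, and the orbit is not regular. Then \eqref{eq-N2} also gives $T^2\ge1$, so $|w|$ never reaches $1$.

In (ii) we may assume $U_0>0$. Let $\eta=1/U_0$ and $(\hat N,\hat U,\hat\kappa)=\eta(N,U,\kappa)$, and let a prime denote the derivative with respect to $U_0\rho$. Then
\begin{gather*}
r'=r\hat N,\qquad \hat N'=\eta^2(1-T^2)-\hat\kappa\hat N,\qquad \hat\kappa'=\eta^2+2\hat U^2-\hat\kappa^2,\\
w'=r\hat U,\qquad \hat U'=-(\hat\kappa-\hat N)\hat U-\eta^2wT,
\end{gather*}
with $(\hat N,\hat U,\hat\kappa)(0)=(\eta\nu,1,0)$. This problem is regular at $\eta=0$, where its solution is
\[
r=r_0,\quad\hat N=0,\quad w=w_0+r_0y,\quad\hat U=e^{-y^2},\quad\hat\kappa=2ye^{-y^2},
\]
with $y'=e^{-y^2}$ and $y(0)=0$. Since $y\to\infty$, there is a compact interval on which $\hat U>0$ and at whose end $w>1$, for all $(r_0,\nu)\in P$ and $|w_0|\le1$. By continuous dependence and compactness, this remains true for all small $\eta$.
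\end{proof}

\begin{corollary}\label{cor-wh}
If $x$ and $Jx$ are regular, then $x$ defines a wormhole solution of \eqref{eq-eym}. Conversely, every wormhole solution with $w\not\equiv0$ arises in this way, up to an additive constant in $\tau$.
\end{corollary}

\begin{proof}
Theorem \ref{thm-energy}(i), applied to $x$ or $Jx$, gives $Z_0>0$. So we may take $\pi_0=r_0\sqrt{Z_0}$, and Definition \ref{def-wh} is satisfied.

Conversely, a wormhole has $N\to1$ as $\rho\to\infty$, because $r\to\infty$ and $\mu$ is bounded. By \eqref{eq-kN}, $\limsup(\kappa+N)\le2$, so $c<0$ eventually. If the solution entered $\Omega_{\rm e}$, say with $w>1$, then $\dot w>0$ and $\ddot w\ge w(w^2-1)$ for large $\rho$, and $w$ would blow up at a finite point. The same holds for the reflected solution. A point with $|w|>1$ leads into $\Omega_{\rm e}$ in at least one direction, so $|w|\le1$ on $\R$. Theorem \ref{thm-class} now shows that $x$ and $Jx$ are regular.
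\end{proof}

\section{Threshold theorem}\label{sec-threshold}

Let $\nu=0$ and $0<r_0<1$, and put
\[
\varepsilon=\sqrt{1-r_0},\qquad
U_*=\begin{cases}\sqrt{7/6}&\text{if }r_0\le3/4,\\ 1.075\,\varepsilon/r_0&\text{if }r_0>3/4.\end{cases}
\]
Data with $|w_0|=\varepsilon$ have $T(0)=1$, so they separate the throats from the bellies. For such data we show that an outward speed of at least $U_*$ makes the orbit good, while an inward speed of at most $U_*$ makes it bad.

\begin{theorem}[Threshold theorem]\label{thm-threshold}\leavevmode
\begin{enumerate}
\item[(i)] If $0\le U_0\le U_*$, then the orbit of $(r_0,0,-\varepsilon,U_0)$ is bad.
\item[(ii)] If $U_0\ge U_*$, then the orbit of $(r_0,0,\varepsilon,U_0)$ is good. For $r_0\le3/4$ it escapes monotonically.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-threshold}(i)]
Here $Z_0=2U_0^2$, so Theorem \ref{thm-energy}(i) covers $U_0=0$. Suppose that $0<U_0\le U_*$ and that the orbit is good. Then there is a first $\rho_1>0$ with $|w(\rho_1)|=\varepsilon$.

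Since $\dot T(0)>0$, we have $T>1$ and $N<0$ for small $\rho>0$. As long as $N\le0$ and $|w|<\varepsilon$, we have $r\le r_0<1-w^2$, so $T>1$ and $AN$ decreases. Therefore, on $(0,\rho_1]$,
\[
N<0,\qquad r<r_0,\qquad T>1,\qquad c\ge\sigma\ge\kappa\ge\tanh\rho .
\]
In particular $F$ is non-increasing there. Thus $F\ge F(\rho_1)\ge-r_0^2$, and $2\dot w^2=F+(1-w^2)^2>0$ on $(0,\rho_1)$. So $w$ increases from $-\varepsilon$ to $\varepsilon$.

\emph{The case $r_0>3/4$.} Write $v=\dot w(0)=r_0U_0$. As $F$ is non-increasing, the speed $\dot w$ at $w=u$ is at most the speed at $w=-u$, for $0<u<\varepsilon$. Changing variables to $w$, we get $\int_0^{\rho_1}w(1-w^2)\,\dd\rho\ge0$. Integrating
\begin{equation}\label{eq-friction}
\ddot w+\dot w\tanh\rho\le-w(1-w^2)
\end{equation}
then gives $\int_0^{\rho_1}\dot w\tanh\rho\,\dd\rho\le v$. The right-hand side of \eqref{eq-friction} is at most $\varepsilon$, so also $\dot w\le v\sech\rho+\varepsilon\tanh\rho$. Hence
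\begin{align*}
2\varepsilon=\int_0^{\rho_1}\dot w\,\dd\rho
&\le v+\int_0^\infty(1-\tanh\rho)(v\sech\rho+\varepsilon\tanh\rho)\,\dd\rho\\
&=\tfrac\pi2v+(1-\log2)\varepsilon .
\end{align*}
This gives $v\ge\frac2\pi(1+\log2)\varepsilon>1.077\,\varepsilon$, contrary to $U_0\le U_*$.

\emph{The case $r_0\le3/4$.} We first show that $E>0$ on $[0,\rho_1]$. Suppose that $E\le0$ at a point where $N<0$. By \eqref{eq-energies}, $E$ does not increase while $N\le0$, whereas $N=0$ requires $E=Z>0$. So $N<0$ and $T^2\ge1$ from then on. Such an orbit is neither regular nor escaping, which proves the claim.

Let $h=\sqrt{E/2}$. Then $h(0)=U_0$, and $0<h\le U$ because $T\ge1$. We use $y=\int_0^\rho U=\int\dd w/r$ as the independent variable. Its value at $\rho_1$ is
\[
y_*\ge2\varepsilon/r_0\ge\tfrac43 .
\]
From \eqref{eq-energies} and \eqref{eq-sys},
\[
\frac{\dd h}{\dd y}\le-\frac{\sigma U}{h}\le-\kappa,\qquad\text{and}\qquad\frac{\dd\kappa}{\dd y}\ge2U\ge2h\quad\text{where }\kappa\le1 .
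\]
Let $y_1$ be the first point of $[0,y_*]$ with $\kappa=1$, or $y_1=y_*$ if there is none. On $[0,y_1]$ the quotient $q=\kappa/h$ satisfies $\dd q/\dd y\ge2+q^2$. Thus $\sqrt2\,y_1<\frac\pi2$ and $q\ge\sqrt2\tan(\sqrt2\,y)$. Since $\dd\log h/\dd y\le-q$, we obtain $h(y_1)\le U_0\cos(\sqrt2\,y_1)$.

After $y_1$ we have $\kappa\ge1$ and so $\dd h/\dd y\le-1$. Hence $y_*-y_1\le h(y_1)$. Maximizing over $y_1$ gives the contradiction
\[
y_*\le y_1+\sqrt{\tfrac76}\cos(\sqrt2\,y_1)\le\tfrac1{\sqrt2}\arcsin\sqrt{\tfrac37}+\sqrt{\tfrac23}<1.33 .\qedhere
\]
\end{proof}

For part (ii) we need to recognize a good orbit at a finite point. The following criterion holds for all data in $\I$.

\begin{lemma}\label{lem-D}
The function $D=r^2+w^2-1$ satisfies
\begin{equation}\label{eq-D}
\ddot D+c\dot D=2D+2\dot w^2 .
\end{equation}
If $w\not\equiv0$, and $D>0$ and $\dot D\ge0$ at some point of an orbit, then the orbit is good.
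\end{lemma}

\begin{proof}
Equation \eqref{eq-D} is the sum of the identities
\[
\Big(\frac{\dd^2}{\dd\rho^2}+c\ddr\Big)r^2=2r^2-2(1-w^2)^2,\qquad
\Big(\frac{\dd^2}{\dd\rho^2}+c\ddr\Big)w^2=2\dot w^2-2w^2(1-w^2).
\]
It shows that $e^{\int c}\dot D$ increases while $D>0$. So $D$ is positive and non-decreasing from the given point on. But in $\Omega_{\rm c}$ we have $r<1-w^2\le1$ and hence $D<0$, while an oscillatory orbit with $w\not\equiv0$ has $D\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threshold}(ii)]
Let $I=[0,\rho_1)$ be the maximal interval on which the orbit exists with $\dot w>0$ and $w<1$. Now $\dot T(0)<0$, and the argument at the beginning of part (i), with the signs reversed, gives
\[
N\ge0,\qquad r\ge r_0,\qquad 0<T\le1\qquad\text{on }I .
\]
If $I$ is the whole interval of existence, then the orbit is regular by Theorem \ref{thm-class}. If $w(\rho_1)=1$, then $\dot w(\rho_1)>0$ by uniqueness, and the orbit escapes monotonically. The only other possibility is a \emph{turning point}, meaning that $\dot w(\rho_1)=0$ and $w(\rho_1)<1$.

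Put $s=\artanh w$ and $\psi=\dot s=U/T$. Then $\psi(0)=U_0$ and
\begin{equation}\label{eq-psi}
\dot\psi=w(2\psi^2-1)-c\psi .
\end{equation}
Moreover, by \eqref{eq-AN},
\begin{equation}\label{eq-Ac}
\ddr(Ac)=A(2U^2+2T^2-1).
\end{equation}

\emph{The case $r_0>3/4$.} We may assume that $\rho_1$ is a turning point. Combining \eqref{eq-Ac} with $\ddr(AU/r)=-AwT/r$, we find on $I$ that
\[
\ddr\left[A\Big(c-\frac{2(w-\varepsilon)U}{r}\Big)\right]=A\Big(\frac{2T(1-\varepsilon w)}{r}-1\Big)\le A,
\]
because $1-\varepsilon w\le r_0\le r$. Since $w-\varepsilon\le r_0w$ and $U\le\psi$, Lemma \ref{lem-ineq} yields $c\le\tanh\rho+2w\psi$. Inserting this in \eqref{eq-psi} gives $\ddot s\ge-w-\dot s\tanh\rho\ge-s-\rho\dot s$. Therefore
\begin{equation}\label{eq-s}
\dot s\ge U_0-\rho s\qquad\text{on }[0,\rho_1].
\end{equation}
Write $s_0=s(0)$ and $s_1=s(\rho_1)$. Our assumption reads $U_0\ge1.075\sinh s_0\cosh s_0$. We claim that
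\[
s_1>\sqrt2\sinh s_0 .
\]
If $\rho_1\le\frac34$, then \eqref{eq-s} at $\rho_1$ gives $s_1\ge\frac43U_0>1.43\sinh s_0$. If $\rho_1>\frac34$, we integrate \eqref{eq-s} with the factor $e^{\rho^2/2}$, whose integral over $[0,\frac34]$ exceeds $\frac{105}{128}>0.82$. The inequality of arithmetic and geometric means, together with $s_0\cosh s_0\ge\sinh s_0$, gives
\[
s_1\ge s(\tfrac34)\ge e^{-9/32}(s_0+0.82\,U_0)\ge2e^{-9/32}\sqrt{0.82\cdot1.075}\,\sinh s_0 .
\]
The last constant exceeds $1.417$, so the claim holds.

It follows that $\cosh s_1>1+\sinh^2s_0=\cosh^2s_0$, that is, $1-w(\rho_1)^2<r_0^2$. Hence $D>0$ and $\dot D=2r^2N\ge0$ at $\rho_1$. By Lemma \ref{lem-D}, the orbit is good.

\emph{The case $r_0\le3/4$.} We use the elementary inequality
\begin{equation}\label{eq-elem}
\frac1{r_0^2\,w}\int_\varepsilon^w(1-u^2)\,\dd u<\frac25\qquad\text{for }\varepsilon\le w\le1 .
\end{equation}
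To prove it, substitute $z=(1-u^2)/r_0$ and put $z_1=(1-w^2)/r_0\in[0,1]$. The left-hand side becomes $\frac12\int_{z_1}^1z\,[(1-r_0z)(1-r_0z_1)]^{-1/2}\,\dd z$, which is non-decreasing in $r_0$ for fixed $z_1$. So it suffices to take $r_0=\frac34$. Then \eqref{eq-elem} reads $\frac{31}{40}w-\frac13w^3<\frac{11}{24}$, and the left-hand side is at most $\frac23(\frac{31}{40})^{3/2}<0.455$.

We claim that $\dot\psi>0$ on $I$. This holds at $0$ by \eqref{eq-psi}. Suppose that $\rho_2\in I$ is the first zero of $\dot\psi$. On $[0,\rho_2]$ the function $\psi$ increases and $\psi^2\ge\frac76$. We integrate \eqref{eq-Ac}, using that $T\le1$ and that $A$ is non-decreasing:
\[
c(\rho_2)\le\int_0^{\rho_2}(2U^2+T^2)\,\dd\rho=\int_\varepsilon^{w(\rho_2)}\Big(2\psi+\frac1\psi\Big)\frac{1-w^2}{r^2}\,\dd w<\frac{20}{7}\psi(\rho_2)\cdot\frac25w(\rho_2).
\]
Thus $c\psi<\frac87w\psi^2\le w(2\psi^2-1)$ at $\rho_2$, which contradicts $\dot\psi(\rho_2)=0$.

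So $\psi\ge U_0$ on $I$, and there is no turning point. Nor can $I$ be the whole interval of existence. Indeed, the orbit would then be regular, so eventually $c<0$ and $\dot\psi\ge\frac47\psi^2$, and $\psi$ would blow up at a finite point. Hence the orbit escapes monotonically.
\end{proof}

\section{Construction of wormholes}\label{sec-A}

Both existence proofs rest on the following observation. Maps into $(-\infty,\infty]^2$ are treated as maps into $\R^2$ by applying $\arctan$ to each component.

\begin{lemma}\label{lem-wind}
Let $\Delta$ be a closed topological disc whose boundary consists of two arcs $\Gamma_1,\Gamma_2$ from $p$ to $q$. Let $\Phi:\Delta\to\R^2$ be continuous and without zeros on $\partial\Delta$. Suppose that $\Phi(\Gamma_1)$ misses an open quadrant, that $\Phi(\Gamma_2)$ misses the opposite open quadrant, and that $\Phi(p)$ and $\Phi(q)$ lie in the two other closed quadrants, one in each. Then $\Phi|_{\partial\Delta}$ has winding number $\pm1$. In particular, $\Phi$ has a zero in the interior of $\Delta$.
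\end{lemma}

\begin{proof}
After rotating and reflecting, we may assume that $\Phi(\Gamma_1)$ misses the arguments in $(0,\frac\pi2)$ and that $\arg\Phi(p)\in[\frac\pi2,\pi]$. Continued along $\Gamma_1$, the argument stays in $[\frac\pi2,2\pi]$ and ends in $[\frac{3\pi}2,2\pi]$. Continued along $\Gamma_2$, it stays in $[-\frac\pi2,\pi]$ and ends in $[-\frac\pi2,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
For $n=0$ we use \eqref{eq-eb}. Let $n\ge1$, and let $P$ be a compact rectangle of parameters. Take $M$ from Theorem \ref{thm-energy}(ii) and put $Q=[-1,1]\times[-M,M]$. Data with $w_0=U_0=0$ are bad. By Theorem \ref{thm-nbhd}(iii) and compactness, there is therefore a $\delta\in(0,1)$ such that $a>n$ whenever $(r_0,\nu)\in P$, $(w_0,U_0)\in\partial(\delta Q)$ and $\theta_0\ge0$.

Fix $(r_0,\nu)\in P$. Let $\Delta\subset\tilde\I$ consist of the points with these parameters for which $(w_0,U_0)\in Q\setminus\operatorname{int}(\delta Q)$ and $0\le\theta_0\le n\pi$. The angle and the scaling factor identify $\Delta$ with $[0,n\pi]\times[\delta,1]$, continuously in $(r_0,\nu)$. Let
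\[
\Phi=(a-n,\,b).
\]
Let $\Gamma_1$ be the edge of $\Delta$ lying over $\partial Q$. Call its endpoints $p$, where $\theta_0=0$, and $q$, where $\theta_0=n\pi$. Let $\Gamma_2$ consist of the other three edges. By Lemma \ref{lem-a}(ii), $\Phi(p)=(-n,0)$ and $\Phi(q)=(0,-n)$.

On $\Gamma_1$ we have $a<n$ or $b<0$. Indeed, if $\theta_0=k\pi$, then $(a,b)=(k,-k)$. At any other point $x$ of $\Gamma_1$, either $|U_0|=M$, or $|w_0|=1$ and $U_0\ne0$. In both cases the orbit of $x$ or of $Jx$ escapes monotonically, and Lemma \ref{lem-a}(i) gives $a<n$ or $b<0$ respectively.

On $\Gamma_2\setminus\{p,q\}$ we have $a>n$ or $b>0$. Indeed, Lemma \ref{lem-a}(ii) gives $b>0$ where $\theta_0=0$ and $a>n$ where $\theta_0=n\pi$. On the inner edge, $a>n$ by the choice of $\delta$.

Lemma \ref{lem-wind} now yields a point with $(a,b)=(n,0)$. By Corollary \ref{cor-wh} it defines a wormhole, and $w$ has $a+b=n$ zeros.

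For $\nu=0$ we recover the symmetric solutions of \cite{sobak} as follows. Along each of the rays $\theta_0=0$ and $\theta_0=-\frac\pi2$, the function $a$ tends to $\infty$ at the origin and is non-positive on $\partial Q$. So it takes every integer value $k\ge0$. By Lemma \ref{lem-a}(iii), the resulting solutions have $2k$ and $2k+1$ zeros respectively. They are symmetric because $Jx\in\{x,Sx\}$.

Finally, regard $\Phi$ as a map on $P\times\Delta$. Its zero set $K$ is a compact subset of $P\times\operatorname{int}\Delta$. Suppose that no component of $K$ projects onto $P$. A component of a compact metric space is the intersection of its open and closed neighbourhoods. So $K$ splits into finitely many disjoint open and closed pieces, each of which misses the fibre over some point of $P$. By homotopy invariance, the local degree of $\Phi$ around each piece is independent of $(r_0,\nu)$, and hence zero. This contradicts the total degree $\pm1$ given by Lemma \ref{lem-wind}.
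\end{proof}

\section{Wormholes with prescribed zeros on each side}\label{sec-B}

In this section $\nu=0$.

\begin{proof}[Proof of Theorem \ref{thm-B}(i) and (ii)]
Fix $0<r_0<1$, and take $M>U_*$ as in Theorem \ref{thm-energy}(ii). We regard $a$ and $b$ as functions of $(w_0,U_0)\in[0,1]\times[0,M]$, using the lift with $-\frac\pi2\le\theta_0\le0$. By Theorem \ref{thm-energy}(i), $a=b=\infty$ near the origin, so both functions extend continuously to it.

By Theorem \ref{thm-threshold}(ii), $a$ is finite on the compact segment $\{\varepsilon\}\times[U_*,M]$. Choose an integer $n_0\ge0$ with $a<n_0$ on this segment. For $r_0\le3/4$ these orbits escape monotonically, so Lemma \ref{lem-a}(i) allows $n_0=0$. On $\{\varepsilon\}\times[0,U_*]$ we have $b=\infty$, by Theorem \ref{thm-threshold}(i) and the symmetry $S$.

Let $n_0\le n<m$ and $\Phi=(a-n,b-m)$. By the above, Lemma \ref{lem-a}(i) and Theorem \ref{thm-energy}, the alternative
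\begin{equation}\label{eq-alt}
a<n\quad\text{or}\quad b=\infty
\end{equation}
holds on each of the segments
\[
\{\varepsilon\}\times[0,M],\qquad[0,1]\times\{M\},\qquad\{1\}\times(0,M],\qquad[0,\varepsilon]\times\{0\}.
\]
On these segments $\Phi$ has no zero and misses the quadrant $\{a>n,\ b<m\}$.

First take $\Delta=[\varepsilon,1]\times[0,M]$, with $p=(1,0)$ and $q=(\varepsilon,0)$. We have $a=b=0$ at $p$ and $a=b=\infty$ at $q$. On the lower edge $a=b$, so there $\Phi$ has no zero and misses the quadrant $\{a<n,\ b>m\}$. On the rest of the boundary \eqref{eq-alt} holds. Lemma \ref{lem-wind} gives a point with $(a,b)=(n,m)$, $\varepsilon<w_0<1$ and $U_0>0$. It defines a wormhole of type $(r_0;n,m)$. Since $\dot N(0)=1-T(0)^2>0$, its centre is a non-degenerate throat.

Now let $m\ge n+2$, and take $\Delta=[0,\varepsilon]\times[0,M]$, with $p=(0,M)$ and $q=(0,0)$. On the left edge $b=a+1$, so there $\Phi$ has no zero and misses $\{a<n,\ b>m\}$. We have $a<0$ and $b<1$ at $p$, and $a=b=\infty$ at $q$. On the rest of the boundary \eqref{eq-alt} holds. We obtain a wormhole of type $(r_0;n,m)$ with $0<w_0<\varepsilon$ and $U_0>0$. Its centre is a non-degenerate belly.

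Both wormholes are asymmetric. Otherwise $T^2=1-\kappa N-\dot N$ would be even, whereas its derivative at the centre is $-4w_0U_0T(0)\ne0$.
\end{proof}

For the non-existence statement we look at the limiting radius $r_0=1$. The next lemma is also contained in the classification of \cite{sobak}.

\begin{lemma}\label{lem-r1}
If $r_0=1$, $\nu=0$ and $(w_0,U_0)\ne0$, then the orbit is good.
\end{lemma}

\begin{proof}
If $w_0=0$, then $D(0)=\dot D(0)=0$ and $\ddot D(0)>0$, so Lemma \ref{lem-D} applies at any small $\rho>0$. If $w_0\ne0$, then $\dot N(0)>0$. By \eqref{eq-AN}, the inequalities $N>0$ and $r>1$ then hold for $\rho>0$ as long as $|w|\le1$. So the orbit neither crashes nor has $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}(iii)]
Suppose that the claim fails for some $n$. Then there are wormholes of types $(r_0^{(j)};n,m^{(j)})$ with $r_0^{(j)}\to1$ and $m^{(j)}\to\infty$. Let $x_j$ be their data. By Corollary \ref{cor-wh}, $x_j\in\I$, and both $x_j$ and $Jx_j$ are regular. By Theorem \ref{thm-energy}(ii) the sequence is bounded, so we may assume that $x_j\to x=(1,0,w_0,U_0)$.

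If $w_0=U_0=0$, then $x$ is bad. By Theorem \ref{thm-nbhd}(iii), the number of zeros of $w$ on the orbit of $x_j$ tends to infinity. This is impossible, since there are exactly $n$ of them for $\rho>0$.

Otherwise $Jx$ is good by Lemma \ref{lem-r1}. By Theorem \ref{thm-nbhd}(i) and (ii), the number of zeros of $w$ on the orbit of $Jx_j$ stays bounded. This contradicts $m^{(j)}\to\infty$.
\end{proof}

\end{document}
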